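# Equilibrium Existence in First-Price Auctions Is Undecidable

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that no algorithm decides whether a first-price sealed-bid auction with two bidders, finitely many independent signals, and interdependent values has a Bayes-Nash equilibrium. The problem is $\Sigma^1_1$-complete, even when the values are fixed and only one bidder's prior varies. Some of these auctions have equilibria but no computable one. Even when an equilibrium is guaranteed to exist, no algorithm can come within a fixed distance of one. We also show that convergence of iterated best response is undecidable for the piecewise linear games of Reeves and Wellman.

## 1 Introduction

Every finite game has an equilibrium (Nash, 1951), and with two players one can be found by a finite search. The same holds when the players have finitely many private types (Harsanyi, 1967). Auctions fall outside this theory, because bids range over a continuum and payoffs jump at ties. Their equilibria have been shown to exist, and have been calculated, one model at a time.

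Reeves and Wellman (2004) set out to replace such calculations with a general solver. They gave a best-response algorithm for a class of two-player games with piecewise linear payoffs, found equilibria by iterating it, and asked for which games the iteration converges. Behind that question is a larger one: can infinite games of incomplete information, or at least the standard auctions, be solved by algorithm at all? Later work found various auction problems hard for NP, PPAD, or FIXP (Section 6). Those results concern running time, and the problems in question are all solvable in principle.

We answer the larger question in the negative for the first-price sealed-bid auction. Two bidders receive independent signals from finite sets and submit nonnegative real bids. The higher bidder wins and pays her bid, and a fair coin breaks ties. Values are *interdependent*: each bidder's value for the good is a nonnegative number that may depend on both signals. An instance therefore consists of two rational matrices and two rational probability vectors.

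Our main result (Theorem 1) is that equilibrium existence in these auctions is $\Sigma^1_1$-complete. This is far above the halting problem, and it is as high as the definition of equilibrium permits. In particular, no condition that quantifies only over integers and rationals can be both necessary and sufficient for existence. Section 5 shows that equilibria can exist without being computable or even approximable. It also shows that the class of games that Reeves and Wellman asked to characterize is undecidable.

## 2 Finite Game Approximations

The usual way to solve an auction numerically is to keep only finitely many bids. One form of this approach comes with a guarantee. Call a profile an *$\varepsilon$-equilibrium* if, for each signal, every bid used earns within $\varepsilon$ of the supremum over all real bids.

Let $V>0$ bound the values. No equilibrium uses bids above $V$. Otherwise some such bid would win with positive probability and lose money, whereas bidding zero never loses money.

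**Proposition 1** *There is an algorithm that, given an auction and a rational $\varepsilon>0$, either returns an $\varepsilon$-equilibrium with finite support or correctly reports that the auction has no equilibrium.*

*Proof.* We use the sampling argument of Lipton et al. (2003). Let $n$ be the total number of signals, $\delta=\varepsilon/(2V)$, and $N>\ln(2n)/(2\delta^2)$. Suppose an equilibrium exists, and draw $N$ bids from it for each signal. Each empirical distribution function is uniformly within $\delta$ of the true one except with probability $2e^{-2N\delta^2}$ (Massart, 1990). So for some draw all $n$ are that close and all sampled bids are best responses.

Passing to these empirical distributions changes the payoff of each bid in $[0,V]$ by at most $\varepsilon/2$. Hence there is an $\varepsilon$-equilibrium in which each signal mixes uniformly over a list of $N$ bids. The existence of such lists is a sentence of linear real arithmetic. We can decide it, and find rational lists when it holds. $\square$

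One might hope to solve the auction by letting $\varepsilon$ tend to zero. Theorems 1 and 3 show that no procedure of this kind, or any other, can decide whether an equilibrium exists or be relied on to land near one.

## 3 Auctions and Bayes-Nash Equilibria

Let $i$ denote the signal of bidder 1 and $j$ that of bidder 2. Their values are $v_{ij}$ and $w_{ij}$, respectively. A strategy assigns to each signal a distribution over bids in $[0,\infty)$.

Write $G_i(b)$ for the probability that bidder 1 has signal $i$ and bids at most $b$. Define $F_j(b)$ in the same way for bidder 2, and let $G=\sum_iG_i$ and $F=\sum_jF_j$. A bar accounts for ties, so that $\bar F_j(b)=(F_j(b-)+F_j(b))/2$. The expected payoffs from bidding $b$ are

$$U_i(b)=\sum_j (v_{ij}-b)\bar F_j(b),\qquad W_j(b)=\sum_i (w_{ij}-b)\bar G_i(b). \tag{1}$$

A bid is *optimal* for a signal if it maximizes that signal's payoff. A profile is a *Bayes-Nash equilibrium* if every signal bids optimally with probability one.

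We allow mixed strategies, but this choice is immaterial. Replace each signal by an interval of uniformly distributed types with the same total probability. A bidder can then randomize using her position in the interval. The resulting game has a pure equilibrium exactly when the original has a mixed one.

A condition is *arithmetical* if it is built from decidable predicates using quantifiers over integers. A set of integers $e$ is $\Sigma^1_1$ if it can be defined by "there is an $f:\mathbb N\to\mathbb N$ such that $P(e,f)$," with $P$ arithmetical. Complements of such sets are $\Pi^1_1$. A $\Sigma^1_1$ set is *complete* if every $\Sigma^1_1$ set reduces to it by a computable map. A complete set is neither arithmetical nor $\Pi^1_1$ (Moschovakis, 2009).

Our reduction uses nondeterministic *counter machines*. A configuration consists of a state and $L$ nonnegative integer counters, and the input is placed in the first counter. A transition specifies a source state, a target state, and which counters must be zero and which positive. It adds $\Delta_l\in\{-1,0,1\}$ to counter $l$, and never decrements a zero counter. We assume that the first step of the machine is forced. An infinite run is *recurrent* if it visits a designated accepting state infinitely often.

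There is a machine for which the set of inputs with a recurrent run is $\Sigma^1_1$-complete (cf. Harel, 1986; Alur and Henzinger, 1994). Indeed, by Kleene's normal form, a complete set can be written as $\{e:\exists f\,\forall n\ P(e,f(0),\dots,f(n))\}$ with $P$ decidable. The machine guesses $f(0),f(1),\dots$ in turn and tests $P$ after each guess, which counter machines can do (Minsky, 1967). It blocks if the test fails, and otherwise passes through the accepting state.

## 4 Undecidability of Equilibrium Existence

The idea of the proof is to treat the bid level as time. The state at time $b$ lists, for each signal of bidder 2, the probability that she has that signal and bids above $b$. This vector decreases from her prior to zero.

Apart from a term common to all her signals, bidder 1's payoffs are linear in the state, so her signals can test linear inequalities. We arrange that a signal of bidder 2 can bid in an interval only if a matching signal of bidder 1, called a guard, bids there too. The guard does so only when the state lies in a prescribed cone. These rules force the state to trace a run of a counter machine.

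**Theorem 1** *The set of auctions that have a Bayes-Nash equilibrium is $\Sigma^1_1$-complete. This remains true for one fixed choice of the signal sets, the values, and the prior of bidder 1, with the prior of bidder 2 as the only input.*

### 4.1 Guarded Paths

Write $|x|$ for the sum of the coordinates of $x$. A *guard system* assigns a *color* in $\{0,1,2\}$ to each of $d$ coordinates. It also specifies four nonempty sets $X_0,X_1,X_2,X_*\subseteq\mathbb R^d_{\ge0}$, each a finite union of closed rational polyhedral cones.

A *path from $p$* is a continuous, coordinatewise nonincreasing map $x:[0,\omega]\to\mathbb R^d_{\ge0}$ with $x(0)=p$, $x(\omega)=0$, and $x(\tau)\ne0$ for $\tau<\omega$. It is *legal* if both of the following hold.

- **(L1)** If a coordinate of color $k$ is not constant on an open interval, then $x(\tau)\in X_k$ for some $\tau$ in that interval.
- **(L2)** There are times $\tau<\omega$ arbitrarily close to $\omega$ with $x(\tau)\in X_*$.

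A path is *simple* if it consists of an infinite sequence of nondegenerate line segments with two properties. Each segment changes coordinates of a single color $k$ and lies in $X_k$, and infinitely many of the endpoints lie in $X_*$. Multiplying a path by a positive constant preserves both legality and simplicity.

**Lemma 1** *From a counter machine one can compute a guard system, and from each input $e$ a positive rational vector $p$, with the following properties. If the machine has a recurrent run on $e$, there is a simple path from $p$. If there is a legal path from $p$, the machine has a recurrent run on $e$.*

*Proof.* For a state $s$ with indicator vector $\chi_s$, and for $\xi\in[0,1]^L$, let

$$y(s,\xi)=\mathbf 1+(\chi_s,\ \xi,\ \mathbf 1-\xi).$$

All these vectors have entries in $[1,2]$ and the same coordinate sum. A configuration $C$ with state $s$ and counters $c_l$ has the code $y(C)=y(s,\xi)$, where $\xi_l=2^{-c_l}$.

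To a transition from $s$ to $s'$ associate the polytope of pairs $(y(s,\xi),y(s',\xi'))$ that satisfy

- $\xi_l=1$ for counters required to be zero,
- $\xi_l\le1/2$ for counters required to be positive, and
- $\xi'_l=2^{-\Delta_l}\xi_l$ for all $l$.

Let $R$ consist of all $(\lambda y,\lambda y'/2)$ with $\lambda\ge0$ and $(y,y')$ in one of these polytopes. Define $R_*$ in the same way, using only transitions into the accepting state and always including the origin. Every $(u,u')\in R$ has $|u|=2|u'|$. Moreover, if $u=\lambda y(C)$ with $\lambda>0$, then $(u,u')\in R$ exactly when $u'=\lambda y(C')/2$ for a successor $C'$ of $C$.

A point $x=(x^0,x^1,x^2)$ consists of three *banks*, each the size of a code. Bank $k$ has color $k$, and superscripts are taken modulo 3. Set

$$X_k=\{x\ge0:(x^{k+1},x^{k+2})\in R\},\qquad X_*=\bigcup_k\{x\ge0:(x^{k+1},x^{k+2})\in R_*\}.$$

For a run $C_1,C_2,\dots$ write $u_n=2^{-n}y(C_n)$. The input determines $u_1$ and $u_2$, and we take $p=(u_1,u_1,u_2)$.

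*From a run to a simple path.* In stage $n=0,1,2,\dots$, let $k=n \bmod 3$. Banks $k+1$ and $k+2$ hold $u_{n+1}$ and $u_{n+2}$, and we move bank $k$ along a straight line to $u_{n+3}$. The bank previously held $u_n$, or $u_1$ if $n=0$. Since codes have entries in $[1,2]$, all its coordinates decrease. The segment lies in $X_k$, and its final point lies in $X_*$ if $C_{n+3}$ is accepting. A recurrent run therefore gives a simple path.

*From a legal path to a run.* We construct a run and times $0=\tau_0<\tau_1<\dots<\omega$ such that at time $\tau_n$, with $k=n\bmod3$,

$$x^{k+1}=u_{n+1},\qquad x^{k+2}=u_{n+2},\qquad |x^k|<2|u_{n+1}|. \tag{2}$$

This holds for $n=0$. Given $\tau_n$, let $\tau<\omega$ be the last time at which both equalities in (2) hold. By continuity, we can choose $\tau_{n+1}\in(\tau,\omega)$ so that $|x^k|<2|x^{k+1}|$ throughout $[\tau_n,\tau_{n+1}]$. The path avoids $X_{k+2}$ on this interval, so by (L1) bank $k+2$ stays equal to $u_{n+2}$.

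By the choice of $\tau$, we then have $|x^{k+1}|<|u_{n+1}|=2|x^{k+2}|$ on $(\tau,\tau_{n+1}]$. The path avoids $X_k$ there, so bank $k$ is constant on $[\tau,\tau_{n+1}]$. Bank $k+1$ is not constant on $(\tau,\tau_{n+1})$, so the path meets $X_{k+1}$ in that interval. The constant value of bank $k$ must therefore be $u_{n+3}$ for some successor $C_{n+3}$ of $C_{n+2}$. This gives (2) for $n+1$.

Since $x(\tau_n)\to0$, we have $\tau_n\to\omega$. Suppose that the path meets $X_*$ during $[\tau_n,\tau_{n+1}]$. The pair of banks in $R_*$ cannot be $(x^k,x^{k+1})$. If it is $(x^{k+1},x^{k+2})$, then $C_{n+2}$ is accepting. If it is $(x^{k+2},x^k)$, then $|x^k|=|u_{n+3}|$ and $x^k\ge u_{n+3}$, so $x^k=u_{n+3}$ and $C_{n+3}$ is accepting. By (L2), the run is recurrent. $\square$

For later use, note that a legal path passes through the point $(u_3,u_1,u_2)$ of the run it encodes. It does so at the time $\tau$ found for $n=0$.

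### 4.2 The Auction

Fix a guard system. Let $h_1,\dots,h_m$ be rational linear forms such that each of its cones is defined by inequalities $h_l\ge0$ or $h_l\le0$. Scale them so that $\sum_l|h_l(e_j)|\le1/2$ for each unit vector $e_j$. For a sign vector $\sigma\in\{-1,0,1\}^m$, define

$$\nu_\sigma(x)=\tfrac52|x|-\sum_l\sigma_lh_l(x),\qquad \varphi(x)=\min_\sigma\nu_\sigma(x),\qquad K_\sigma=\{x\ge0:\nu_\sigma(x)=\varphi(x)\}.$$

Each $\nu_\sigma$ has coefficients in $[2,3]$. The *cell* $K_\sigma$ consists of the $x\ge0$ with $\sigma_lh_l(x)=|h_l(x)|$ for all $l$.

Each $X_k$, including $X_*$, is a union of cells. To see this, take $x\in X_k$ and let $\sigma$ list the signs of the $h_l(x)$. Every defining inequality satisfied by $x$ holds throughout $K_\sigma$, so $x\in K_\sigma\subseteq X_k$.

Let $B=1/8$, which will be the highest bid in any equilibrium. Given a positive rational starting point $p$, rescale it so that

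$$\varphi(p)+B|p|=B. \tag{3}$$

Bidder 2 has the following signals:

- each coordinate $j\in\{1,\dots,d\}$, with probability $p_j$ and the color of that coordinate;
- a signal $*$, with probability $|p|$ and color $*$;
- a *null* signal, with the remaining probability $1-2|p|$, which is positive by (3).

Bidder 1 has a null signal as well. She has a *guard* $(k,\sigma)$ of color $k$ for each $k\in\{0,1,2,*\}$ and each $\sigma$ with $K_\sigma\subseteq X_k$. She has a *lemon* for each sign vector $\sigma$, and one *extra lemon*. Her null signal and each guard have probability $q$. Each lemon has probability $40g$, where $g$ is the total probability of the guards. The number $q$ is chosen to make the probabilities sum to one.

When bidder 2's signal is null, the good is worthless to both bidders. Table 1 gives the remaining values.

| Signal of bidder 1 | Bidder 1's value against $j\le d$ | Bidder 1's value against $*$ | Bidder 2's value |
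|---|---|---|---|
| null | $0$ | $0$ | $1$ |
| guard $(k,\sigma)$ | $\nu_\sigma(e_j)$ | $B$ | $1$ if her color is $k$, else $0$ |
| lemon $\sigma$ | $\nu_\sigma(e_j)$ | $B$ | $0$ |
| extra lemon | $1$ | $3$ | $0$ |

Table 1: Values when bidder 2's signal is not null. Nothing but the prior of bidder 2 depends on $p$.

We will use two payoff formulas. Suppose that both null signals bid zero, and let $G^k$ be the sum of $G_i$ over the guards of color $k$. For a signal $j$ of color $k$ and a bid $b>0$,

$$W_j(b)=q+\bar G^k(b)-b\bar G(b). \tag{4}$$

Suppose further that the non-null signals of bidder 2 bid without atoms in $[0,B]$. Define

$$x_j(b)=p_j-F_j(b),\qquad z(b)=|p|-F_*(b),\qquad \pi(b)=B-bF(b),$$

so that $F=1-|x|-z$. For $0\le b\le B$,

$$U_i(B)-U_i(b)=\begin{cases}\nu_\sigma(x(b))+Bz(b)-\pi(b)&\text{for guard }(k,\sigma)\text{ or lemon }\sigma,\\ |x(b)|+3z(b)-\pi(b)&\text{for the extra lemon.}\end{cases} \tag{5}$$

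### 4.3 From a Path to an Equilibrium

**Lemma 2** *If there is a simple path from $p$, the auction has an equilibrium.*

*Proof.* Both null signals bid zero, which is optimal for them.

*The strategy of bidder 2.* Add a coordinate $z$ to the path, starting at $|p|$ and constant along each segment. At every endpoint $x\ne p$ that lies in $X_*$, pause and lower $z$ to $|x|$. Regard each pause as a segment of color $*$. The extended path runs from $(p,|p|)$ to $(0,0)$ and satisfies $z\ge|x|$. The sum $|x|+z$ strictly decreases along it, and $x\in X_k$ on every segment of color $k$.

Assign to the point $(x,z)$ the bid $b$ given by

$$B-b=\frac{\varphi(x)-B|x|}{1-|x|-z}.$$

Before the end of the path, the numerator is positive and nonincreasing, and the denominator is strictly increasing. With (3), this shows that $b$ increases continuously and strictly from $0$ to $B$. We may therefore use $b$ to parameterize the path. Setting $F_j(b)=p_j-x_j(b)$ and $F_*(b)=|p|-z(b)$ defines atomless bid distributions, and rearranging the definition of $b$ gives

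$$\pi(b)=\varphi(x(b))+Bz(b).$$

Both expressions in (5) are now nonnegative. For the second, use $\varphi(x)\le3|x|$ and $z\ge|x|$. Bids above $B$ are worse than $B$, so $B$ is optimal for every guard and lemon. A bid $b\le B$ is also optimal for guard $(k,\sigma)$ whenever $x(b)\in K_\sigma$.

*The strategy of bidder 1.* The segments divide $[0,B)$ into consecutive colored intervals $[b_n,b_{n+1})$. We construct nondecreasing right-continuous functions $H_k$ on $[0,B)$, one for each of the four colors, starting from zero. Write $H=\sum_kH_k$. On an interval of color $k$, keep the other three functions at their previous values and set

$$H_k(b)=\frac{b}{1-b}\Big(q+\sum_{l\ne k}H_l\Big),\qquad\text{that is,}\qquad H_k(b)=b\,(q+H(b)).$$

We claim that for all $l$ and $b$,

$$H_l(b)\le b\,(q+H(b)). \tag{6}$$

If (6) holds before $b_n$, then its left limit at $b_n$ says that $H_k(b_n-)\le H_k(b_n)$. So any jump is upward, and $H_k$ then increases on the interval. For the other colors the left side of (6) is constant and the right side is nondecreasing. This proves monotonicity and (6) by induction. Summing (6) over the four colors gives $H\le(q+H)/2$, so $H\le q$.

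The measure $dH_k$ is carried by bids $b$ with $x(b)\in X_k$. Assign each such bid to the first guard $(k,\sigma)$, in some fixed order, with $x(b)\in K_\sigma$. No guard receives more than its probability $q$. Each guard bids $B$ with its remaining probability, and every lemon bids $B$. All these bids are optimal.

*Optimality for bidder 2.* On $[0,B)$ we have $G^k=H_k$ and $G=q+H$. By (4) and (6), a signal $j$ of color $k$ has $W_j\le q$ on $(0,B)$. Equality holds in the interiors of the intervals of color $k$, where $j$ bids with probability one. Also $W_j(0)=q/2$. For $b\ge B$, a single lemon contributes at least $20g$ to $\bar G(b)$, so $W_j(b)\le q+g-20gB<q$. Hence bidder 2 bids optimally as well. $\square$

### 4.4 From an Equilibrium to a Path

**Lemma 3** *In every equilibrium, $x(b)=(p_j-F_j(b))_{j\le d}$, for $0\le b\le B$, is a legal path from $p$.*

*Proof.* Let $b^+$ be the top of the support of $F$. In the first five steps we show that $b^+=B$ and that (4) and (5) apply. The last step reads off legality.

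*Step 1: The null signals bid zero.* A bidder with a null signal has value zero, so in equilibrium she almost surely pays nothing. With positive probability both signals are null, and then one of the bidders pays the larger bid. Both bids must therefore be zero almost surely, and (4) applies.

For a non-null signal $j$ we have $W_j(0+)\ge q$ and $W_j(0)=W_j(0+)/2$. Every optimal bid $b$ of such a signal is thus positive and earns at least $q$. By (4), it satisfies

$$b\,\bar G(b)\le g. \tag{7}$$

Since $\bar G(b)\ge q$, it follows that $b^+$ is finite.

*Step 2: $F$ has no atom in $(0,B)$.* Suppose it has an atom at $b$. When neither signal is null, bidder 1's value is at least $B>b$. So every guard and lemon has $U_i(b-)<U_i(b)<U_i(b+)$. For some $\delta\in(0,b)$, none of them has an optimal bid in $[b-\delta,b]$, and bidder 1 does not bid there. A signal of bidder 2 that bids $b$ would then gain $\delta G(b)>0$ by bidding $b-\delta$, a contradiction.

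*Step 3: If a signal $j$ of color $k$ bids with positive probability in an open interval $I\subseteq(0,B)$, then some guard of color $k$ has an optimal bid in $I$.* By Step 2, $j$ has uncountably many optimal bids in $I$. Choose two of them, $b<b'$, that are not atoms of $G$. Equating their payoffs in (4) gives

$$G^k(b')-G^k(b)=b'G(b')-bG(b)>0.$$

So the guards of color $k$ bid in $(b,b']$ with positive probability.

*Step 4: $b^+\ge B$.* Suppose not. Then the non-null bids of bidder 2 have no atoms. By (3), every guard can earn at least $B-b^+>0$ by bidding $b^+$.

Let $b^-$ be the bottom of the support of those non-null bids. By Step 3, for every small $\delta>0$ some guard has an optimal bid in $(b^-,b^-+\delta)$. Its payoff is at most three times the probability that bidder 2 has a non-null signal and bids below $b^-+\delta$. That probability tends to zero with $\delta$, a contradiction.

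*Step 5: $b^+=B$, $F$ has no atom at $B$, and $B$ is optimal for every lemon.* Let $b\ge B/2$ be optimal for a non-null signal of bidder 2. By (7), $\bar G(b)\le16g$, so $G(b)\le32g$. Each lemon has probability $40g$. The probability that bidder 1 has a given lemon and bids above $b$ is therefore at least $8g$.

Bidder 1 never bids above $b^+$, because each $U_i$ is strictly decreasing on $(b^+,\infty)$. So $b^+$ is not optimal for any non-null signal of bidder 2, and is not an atom of $F$. Such optimal bids must then approach $b^+$ from below. Passing to the limit shows that every lemon bids $b^+$ with positive probability, so $b^+$ is optimal for every lemon.

Take a lemon $\sigma$ with $p\in K_\sigma$. By (3) its payoff at $b^+$ is $B-b^+$, and this is at least its payoff $0$ from bidding zero. With Step 4, we obtain $b^+=B$.

*Step 6: The path is legal.* We now know that $x$ and $z$ are continuous and nonincreasing on $[0,B]$, that $x(0)=p$, and that both vanish at $B$. Formula (5) applies. Since $B$ is optimal for all lemons, every $b\in[0,B]$ satisfies

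$$\pi(b)\le\varphi(x(b))+Bz(b)\qquad\text{and}\qquad\pi(b)\le|x(b)|+3z(b). \tag{8}$$

If $x(b)=0$, the first inequality reads $(B-b)(1-z(b))\le0$, which forces $b=B$. So $x$ is a path.

Suppose $b$ is optimal for a guard $(k,\sigma)$. Then (5) gives $\nu_\sigma(x(b))+Bz(b)\le\pi(b)$. Combining this with the first inequality of (8) yields $x(b)\in K_\sigma$. Combining it with the second, and using $\nu_\sigma(x)\ge2|x|$, bounds $z(b)$ from below. Thus

$$x(b)\in X_k\qquad\text{and}\qquad z(b)\ge|x(b)|/3. \tag{9}$$

Step 3 and (9) give (L1).

For (L2), take any $b\in(0,B)$. Since $x(b)\ne0$, some guard has an optimal bid $b'\in(b,B)$ by Step 3. By (9), $z(b')>0$, so signal $*$ bids in $(b',B)$ with positive probability. Applying Step 3 and (9) to color $*$ gives a point of $(b',B)$ at which $x\in X_*$. $\square$

### 4.5 Proof of Theorem 1

Apply Lemma 1 to the machine of Section 3, and build the auction of Section 4.2. By Lemmas 1–3, it has an equilibrium exactly when the machine has a recurrent run on $e$. Only bidder 2's prior depends on $e$. This proves hardness.

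For membership in $\Sigma^1_1$, restrict bids to $[0,V]$ and code a profile by the values of the $F_j$ and $G_i$ at rational points. Being a valid code is an arithmetical condition.

Round both bids up to multiples of $2^{-n}$. Equal bids stay equal, and unequal bids keep their strict order for all large $n$. By bounded convergence, each signal's expected payoff is therefore a limit of finite sums of products of coded values. The same is true of its payoff from any rational bid.

It suffices to check deviations to positive rational bids. At a positive bid, the payoff in (1) is the average of its one-sided limits, and at zero it is at most its right limit. So being the code of an equilibrium is arithmetical, and the existence of such a code is $\Sigma^1_1$. $\square$

The fair coin is not essential to the reduction. Lemmas 2 and 3 hold, with the same arguments, if bidder 2 wins ties with any fixed probability in $[1/2,1)$.

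## 5 Examples and Consequences

We first give two consequences for auctions that do have equilibria. We then return to the games of Reeves and Wellman.

### 5.1 An Auction with No Computable Equilibrium

Call an equilibrium computable, or hyperarithmetic, if its code from Section 4.5 is. The hyperarithmetic reals include all those that can be computed with finitely many nested uses of a halting oracle.

**Theorem 2** *Some auction with rational data has an equilibrium but no hyperarithmetic equilibrium, and in particular no computable one.*

*Proof.* If $P$ is arithmetical, the set of $e$ for which some hyperarithmetic $f$ satisfies $P(e,f)$ is $\Pi^1_1$. This is Kleene's theorem on restricted quantification (Moschovakis, 2009, 4D.3). So the auctions with a hyperarithmetic equilibrium form a $\Pi^1_1$ set. By Theorem 1, the auctions with an equilibrium do not. $\square$

### 5.2 Auctions Whose Equilibria Cannot Be Approximated

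A numerical method might be asked only to come close to an equilibrium, and only when one is known to exist. This too is impossible.

**Theorem 3** *There are a constant $\delta>0$ and a computable sequence of auctions, each having an equilibrium, with the following property. No algorithm outputs, for every auction in the sequence, a rational strategy of finite support for bidder 2 whose functions $F_j$ are all uniformly within $\delta$ of those of some equilibrium.*

*Proof.* Consider a machine that, on its second step, guesses a bit $\gamma$ by entering one of two states, leaving the counters unchanged. It then simulates program $e$ on input $e$, and visits the accepting state between simulated steps. If the program outputs $1-\gamma$, the machine blocks. If the program halts with any other output, the machine loops through the accepting state forever. For every $e$, at least one guess gives a recurrent run, so the corresponding auction has an equilibrium.

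Let $\lambda$ be the factor by which the starting point was rescaled in (3). Before rescaling, $|p|$ is independent of $e$, so $\lambda\ge\lambda_0$ for a constant $\lambda_0>0$. Let $P_\gamma=\lambda(u_3,u_1,u_2)$ be the point associated with guess $\gamma$. By Lemma 3 and the remark after Lemma 1, the path of any equilibrium passes through $P_\gamma$ for a guess $\gamma$ that leads to a recurrent run.

The vector $P_0-P_1$ has one entry equal to $\lambda/8$ and another equal to $-\lambda/8$. Every point of the path is coordinatewise above or below $P_\gamma$. So the path stays at distance at least $\lambda/8$ from $P_{1-\gamma}$ in the maximum norm.

Fix a positive rational $\delta<\lambda_0/16$. An approximation as in the statement gives finitely many rational points $(p_j-F_j(b))_{j\le d}$. One of them is within $\delta$ of $P_\gamma$, and none is within $\delta$ of $P_{1-\gamma}$. From it we can therefore compute $\gamma$.

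An algorithm would thus give a total computable function $\gamma(e)$ that agrees with the output of program $e$ on input $e$ whenever that output is a bit. A program computing $1-\gamma$ gives a contradiction on its own index. $\square$

### 5.3 Piecewise Linear Games

In the class of Reeves and Wellman (2004), two players have independent real types $t,t'$ with piecewise uniform distributions, and choose real actions $a,a'$. A player's payoff is specified by a constant $\alpha$ and a partition of the line into finitely many intervals, some of which may be single points. For each interval, the payoff is an affine function of $(t,a,t',a')$ when $a+\alpha a'$ lies in that interval. We call these games *piecewise linear*, and take all their parameters to be rational.

Our auctions fit into this class if the available actions may be restricted.

**Theorem 4** *For piecewise linear games with $\alpha=-1$ and action sets that are finite unions of closed intervals, equilibrium existence is $\Sigma^1_1$-hard. This holds for both pure and mixed equilibria.*

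*Proof.* Take an auction from Section 4.2. Its values are at most 3, so restricting bids to $[0,3]$ does not change its equilibria. Number each bidder's signals within $\{1,\dots,n\}$. Replace signal $i$ by a type uniform on $[i-\frac14,i+\frac14]$, with the same total probability, and do likewise for $j$.

Let the actions be $a=7i+b$ and $a'=7nj+b'$, where $i$ and $j$ range over the signals and $b,b'\in[0,3]$. The difference $a-a'$ determines $i$, $j$, and the sign of $b-b'$. In each resulting region, give player 1 her auction payoff for signals $i,j$ and bids $b,b'$, plus $25(it-i^2/2)$. Treat player 2 analogously. These payoffs are affine in each region.

The added term favors a player's true signal by at least $25/4$, while auction payoffs differ by at most 6. So each player uses the interval of her true signal. The added term is then constant across her choices, and what remains is the auction with continuous types described in Section 3. $\square$

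### 5.4 Iterated Best Response

Reeves and Wellman's procedure starts from a seed strategy, by default the truthful strategy $s(t)=t$, and repeatedly replaces it with a best response. The next result uses their class with unrestricted real actions.

**Theorem 5** *For symmetric piecewise linear games with types uniform on $[0,1]$, it is undecidable whether iterated best response from the truthful seed converges. This holds even if every best response along the way is unique for all but finitely many types.*

*Proof.* Take a deterministic counter machine together with an input. We may assume that every configuration has exactly one successor, that halting configurations are their own successors, and that every other step changes the state.

*Simulating the machine.* As in Siegelmann and Sontag (1995), we use a recurrent network. Represent a configuration by its state indicators and the numbers $\xi_l=2^{-c_l}$. Write $r_+=\max(r,0)$. Four layers compute the next configuration, each copying forward any values needed later.

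1. Compute the zero tests $(2\xi_l-1)_+$.
2. For each transition, compute the indicator $\kappa$ that it applies, by summing its $L+1$ conditions, subtracting $L$, and taking the positive part.
3. For each transition and counter, compute $(2^{-\Delta_l}\xi_l-2(1-\kappa))_+$.
4. Sum over transitions to obtain the new state indicators and the new $\xi_l$.

Feed the fourth layer into the first, and collect all values in a vector $y\in[0,1]^n$. Updating the layers simultaneously is a map $y\mapsto(Ay+c)_+$ with rational $A$ and $c$. Let $y^0$ hold the initial configuration in the fourth layer, and the values computed from it in the other three. After $\tau$ updates the fourth layer holds the configuration reached in $\lceil\tau/4\rceil$ steps. If the machine halts, the orbit is eventually constant. Otherwise some coordinate equals each of $0$ and $1$ infinitely often.

*Representing vectors as strategies.* Let $\eta=1/(2n+2)$ and $m_k=2k\eta$. Given $y\in[0,1]^n$, place $2n$ thresholds at $m_k\pm\eta y_k/2$ for $k=1,\dots,n$. Let $s_y(t)$ be the number of thresholds below $t$. This strategy plays action $2k-1$ with probability $\eta y_k$, and plays each of $0$ and $2n$ with probability at least $\eta$.

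For actions in $\{0,\dots,2n\}$ define

$$f(t,2k,a')=2\sum_{l\le k}(t-m_l),$$

$$f(t,2k-1,a')=f(t,2k-2,a')+t-m_k+\tfrac12\Big(\eta c_k+\sum_lA_{kl}\mathbf 1[a'=2l-1]\Big).$$

The upper envelope of the payoffs of the even actions has its kinks at the $m_k$. Against $s_y$, action $2k-1$ exceeds this envelope exactly when $|t-m_k|<\eta(Ay+c)_k/2$. Along the orbit these intervals are disjoint. So the best response among these actions is $s_{(Ay+c)_+}$, unique away from its thresholds.

*The game.* Let $M=2n+1$ and $\alpha=M$, and write $\zeta=a+Ma'$. If $\zeta$ is an integer in $[0,M^2-1]$, write it uniquely as $\zeta=\hat a+M\hat a'$ with $\hat a,\hat a'\in\{0,\dots,2n\}$, and pay $f(t,\hat a,\hat a')$. Otherwise pay $-K+h(t,\zeta)$, where $K$ is a large constant and

$$h(t,\zeta)=\begin{cases}0&0<\zeta<M,\\ t-r_l&M+l-1<\zeta<M+l,\quad l=1,\dots,2n,\\ -2&\zeta<0\text{ or }\zeta>2M-1.\end{cases}$$

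Here $r_1\le\dots\le r_{2n}$ are the thresholds of $s_{y^0}$. This is a symmetric piecewise linear game.

Against the truthful seed, action $a$ earns $-K+\frac1M\int_a^{a+M}h(t,\zeta)\,d\zeta$. As a function of $a$, this is constant below $-M$ and strictly increasing on $(-M,0)$. It has slope $(t-r_l)/M$ on $(l-1,l)$ for $l=1,\dots,2n$. It is strictly decreasing on $(M-1,2M-1)$ and constant thereafter. The first best response is therefore $s_{y^0}$, unique away from its thresholds.

Against any $s_y$, an action outside $\{0,\dots,2n\}$ incurs the penalty $K$ with probability at least $\eta$. A noninteger action always incurs it, a negative integer incurs it against $a'=0$, and an integer above $2n$ incurs it against $a'=2n$. Since $f$ and $h$ are bounded, we can compute a $K$ for which such actions are never best responses.

Iterated best response thus follows the orbit of $y^0$. If the machine halts, it reaches an equilibrium in finitely many steps. Otherwise the probability of some action equals each of $0$ and $\eta$ infinitely often, and the iteration does not converge even in distribution. $\square$

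## 6 Related Work

Interdependent values are a standard feature of auction theory (Milgrom and Weber, 1982). Equilibria of first-price auctions are known to exist under single-crossing or affiliation assumptions (Athey, 2001; Reny and Zamir, 2004), and for broad classes of private-value models (Jackson and Swinkels, 2005). Dasgupta and Maskin (1986) and Reny (1999) give sufficient conditions for general discontinuous games.

That existence can fail with interdependent values is also known. Jackson et al. (2002) give an example, and restore existence by letting the tie-breaking rule depend on announced types. Lauermann and Speit (2023) find nonexistence in common-value auctions with an unknown number of bidders. Theorem 1 shows that the boundary between existence and nonexistence has no arithmetical description.

Previous hardness results for first-price auctions assume private values and finitely many bids. Filos-Ratsikas et al. (2023) prove PPAD- and FIXP-completeness with subjective priors. Chen and Peng (2023) prove PPAD-hardness with a common prior and a nonstandard tie-breaking rule. With correlated priors, deciding whether a pure equilibrium exists is NP-hard (Filos-Ratsikas et al., 2025), and computing an approximate mixed equilibrium is PPAD-complete (Chen et al., 2026). For independent, identically distributed private values, Filos-Ratsikas et al. (2026) give efficient algorithms, including for continuous bids. For simultaneous auctions of many goods, Cai and Papadimitriou (2014) prove PP-hardness. We know of no earlier undecidability result for equilibrium existence in a standard auction.

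Undecidability is known for other kinds of games. Prasad (1991) derives it for infinite games from Hilbert's tenth problem, and Ummels and Wojtczak (2011) prove it for equilibrium problems in games of infinite duration. Andrade et al. (2022) show that replicator dynamics in matrix games can simulate Turing machines, a result in the same spirit as Theorem 5.

The encoding of counters as powers of two, and the simulation of machines by motion through polyhedral regions, come from work on hybrid systems such as Asarin et al. (1995). The new step here is to make the equilibrium conditions of a one-shot auction enforce such a motion.

## 7 Conclusion

We have determined the exact degree of unsolvability of equilibrium existence in two-bidder first-price auctions with finitely many signals and interdependent values. It is $\Sigma^1_1$-complete. When an equilibrium exists, an algorithm can find profiles in which no bidder gains much by deviating, but it cannot in general find a profile close to an equilibrium. For piecewise linear games, convergence of iterated best response has no decidable characterization.

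The construction uses values that differ between the bidders and are not monotone in the signals. It does not cover pure common values, or private values with correlated signals. Whether equilibrium existence is decidable in those two models remains open.
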